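\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\za}{\zeta_{\mathcal{A}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\wt}{wt}

\title{A short proof of the Ohno-type relation\\ for finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Ohno-type relation for finite multiple zeta values was conjectured by Kaneko and proved by Oyama.
We derive it directly from the definitions, by reducing modulo $p$ an identity between finite sums which is proved by one short induction.
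The same identity also gives the Ohno-type relation for classical multiple zeta values.
\end{abstract}


\section{Introduction}
\subsection{Finite multiple zeta values}
We begin with Zagier's definition of finite multiple zeta values (see \cite{kaneko}).
An \emph{index} is a non-empty tuple of positive integers.

\begin{de}
For an index $\kk=(k_1,\ldots,k_r)$ and $N\in\Z_{\geq0}$, put
\[
\zeta_N(\kk):=\sum_{N\geq m_1>\cdots>m_r>0}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
The finite multiple zeta value attached to $\kk$ is
\[
\za(\kk):=\bigl(\zeta_{p-1}(\kk)\bmod p\bigr)_p\ \in\
\cA:=\Bigl(\prod_{p}\Z/p\Z\Bigr)\Big/\Bigl(\bigoplus_{p}\Z/p\Z\Bigr),
\]
where $p$ runs over the primes.
\end{de}

The sum of the entries of a tuple is its weight, written $\wt$, and the number of entries is its depth.
Tuples of equal depth are added entry by entry.
Hoffman's dual $\kk^\vee$ of an index $\kk$ is obtained by writing each entry as $1+\cdots+1$ and then exchanging commas and plus signs.

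\begin{ex}
$(2,1)^\vee=(1+1,1)^\vee=(1,1+1)=(1,2)$.
In the same way, $(2,2)^\vee=(1,2,1)$ and $(1,3)^\vee=(2,1,1)$.
\end{ex}

The purpose of this paper is to give a direct proof of the following theorem of Oyama \cite[Theorem 1.4]{oyama}, which settled a conjecture of Kaneko \cite{kaneko}.

\begin{thm}[Main Theorem]\label{main}
Let $\kk$ be an index of depth $r$, and let $s$ be the depth of $\kk^\vee$. Then, for every $n\in\Z_{\geq0}$,
\[
\sum_{\substack{\ee\in(\Z_{\geq0})^r\\ \wt(\ee)=n}}\za(\kk+\ee)
=\sum_{\substack{\ee'\in(\Z_{\geq0})^s\\ \wt(\ee')=n}}\za\bigl((\kk^\vee+\ee')^\vee\bigr).
\]
\end{thm}

Oyama's proof combines the harmonic and shuffle relations for $\za$ with an identity of Ihara, Kaneko and Zagier \cite[Corollary 3]{ikz}, and ends with an induction using inclusion--exclusion.
Horikawa, Murahara and Oyama \cite{hmo} deduced from the theory of \cite{ikz} that Theorem \ref{main} is equivalent to Murahara's derivation relation \cite{murahara}.
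They also presented three proofs of the latter, one of them due to Ihara.
Each rests on the harmonic relation together with either Hoffman's duality theorem \cite{hoffman} or the shuffle relation.

The proof in \S2 uses no product on words, no derivations and no known relation among finite multiple zeta values.
We show that the generating functions of the two sides, truncated at any $N$, differ only by an explicit factor $C_N(m_1)$ in the summand (Proposition \ref{key}).
For $N=p-1$ this factor is $1-t^{p-1}$ modulo $p$, and the theorem follows.

\begin{rem}\normalfont
Proving an identity for all $N$ and then taking $N=p-1$ is Hoffman's approach to his duality theorem \cite{hoffman}.
The work closest to ours is that of Seki and Yamamoto \cite{sy}, who obtained in this way the Ohno-type relation of \cite{hims} for finite multiple zeta-\emph{star} values.
Our $C_N(m)$ plays a role like that of their connector, and we use the same standard generating function for Ohno sums.
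Their identity concerns non-strict sums and contains Hoffman's duality, whereas ours concerns strict sums and is trivial at $t=0$.
Oyama \cite[Remark 1.5]{oyama} notes that his method applies also to finite real multiple zeta values; that variant is not treated here.
\end{rem}

\subsection{Algebraic setup and Notation}
By a \emph{word} we mean a monomial in two non-commuting letters $x,y$ which is either $1$ or ends in $y$.
Its length is written $|w|$.
We identify an index $(k_1,\ldots,k_r)$ with the word $x^{k_1-1}y\cdots x^{k_r-1}y$.
Hoffman's dual then exchanges $x$ and $y$ in every position but the last.
We put $\zeta_N(w):=1$ for the empty word $w=1$, and extend $\zeta_N$ linearly to power series in a central variable $t$ whose coefficients are linear combinations of words.

For a sequence $(F_N)_{N\geq0}$ and $N\geq1$, write $\nabla F_N:=F_N-F_{N-1}$.
Since $\nabla\zeta_N(\kk)$ consists of the terms with $m_1=N$, we have
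\begin{equation}\label{zrec}
N\nabla\zeta_N(yw)=\zeta_{N-1}(w),\qquad
N\nabla\zeta_N(xw)=\nabla\zeta_N(w)\quad(w\neq1).
\end{equation}
Here and below, the condition $w\neq1$ applies only to the formula for $xw$.

Put $Y:=1+ty+t^2y^2+\cdots$.
For a word $w$, let $D(w)$ be the series obtained by replacing every $x$ in $w$ with $Yx$ and then multiplying by $Y$ on the right.
For instance, $D(1)=Y$ and $D(xyy)=YxyyY$.
From $Y=1+tyY$ we get
\begin{equation}\label{Drec}
D(yw)=yD(w),\qquad D(xw)=xD(w)+tyD(xw)\quad(w\neq1).
\end{equation}
(The substitution $x\mapsto Yx$ comes from \cite{ikz}, and the same recursion is used in \cite{hms}.)

Adding $\ee'=(e'_1,\ldots,e'_s)$ to $\kk^\vee$ inserts $x^{e'_i}$ just before its $i$-th letter $y$.
After dualizing again, the effect is to insert $y^{e'_i}$ just before the $i$-th letter $x$ of $\kk$ for $i<s$, and $y^{e'_s}$ just before the final $y$, or equivalently just after it.
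Hence
\begin{equation}\label{Ddual}
D(\kk)=\sum_{\ee'\in(\Z_{\geq0})^s}t^{\wt(\ee')}\,(\kk^\vee+\ee')^\vee .
\end{equation}


\section{Proof of the main theorem}
\subsection{Preliminaries}

\begin{de}
For integers $0\leq m\leq N$, put
\[
C_N(m):=\prod_{j=1}^{m}\Bigl(1-\frac tj\Bigr)\prod_{j=1}^{N-m}\Bigl(1+\frac tj\Bigr),
\]
and put $C_N(m):=0$ for $m>N$.
\end{de}

\begin{lem}
For $N,m\geq1$, we have
\begin{align}
N\nabla C_N(m)&=(m-t)\bigl(C_{N-1}(m-1)-C_{N-1}(m)\bigr),\label{Cy}\\
N\nabla C_N(m)&=m\nabla C_N(m)+t\,C_{N-1}(m).\label{Cx}
\end{align}
\end{lem}

\begin{proof}
Splitting off the last factor of either product gives
\begin{align*}
m\,C_N(m)&=(m-t)\,C_{N-1}(m-1),\\
(N-m)\,C_N(m)&=(N-m+t)\,C_{N-1}(m),
\end{align*}
where the first equation reads $0=0$ for $m>N$, and so does the second for $m\geq N$.
Their sum is \eqref{Cy}, and the second alone is \eqref{Cx}.
\end{proof}

\begin{prp}\label{key}
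For every index $\kk=(k_1,\ldots,k_r)$ and every $N\geq0$, the following holds in $\Q[[t]]$:
\begin{equation}\label{exact}
\sum_{\ee'\in(\Z_{\geq0})^s}\zeta_N\bigl((\kk^\vee+\ee')^\vee\bigr)\,t^{\wt(\ee')}
=\sum_{m_1>\cdots>m_r>0}\frac{C_N(m_1)}{\prod_{i=1}^r m_i^{k_i-1}(m_i-t)}.
\end{equation}
\end{prp}

\begin{proof}
Let $w$ be the word of $\kk$.
By \eqref{Ddual}, the left-hand side is $L_N(w):=\zeta_N(D(w))$.
Call the right-hand side $R_N(w)$.
For the empty word put $R_N(1):=C_N(0)$, regarded as a sum with the single term $m_1=0$.
We claim that, for $N\geq1$, both $F=L$ and $F=R$ satisfy
\begin{align}
N\nabla F_N(yw)&=F_{N-1}(w),\label{Fy}\\
N\nabla F_N(xw)&=\nabla F_N(w)+t\,F_{N-1}(xw)\quad(w\neq1).\label{Fx}
\end{align}
For $L$, apply $N\nabla\zeta_N$ to \eqref{Drec} and use \eqref{zrec}.
The sums $R_N(yw)$ and $R_N(xw)$ arise from $R_N(w)$ on replacing $C_N(m_1)$ with $\sum_{m>m_1}C_N(m)/(m-t)$ and $C_N(m_1)/m_1$, respectively.
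So the claim for $R$ follows from \eqref{Cy} and \eqref{Cx}, which give
\begin{align*}
\sum_{m>m_1}\frac{N\nabla C_N(m)}{m-t}
&=\sum_{m>m_1}\bigl(C_{N-1}(m-1)-C_{N-1}(m)\bigr)=C_{N-1}(m_1),\\
\frac{N\nabla C_N(m_1)}{m_1}&=\nabla C_N(m_1)+t\,\frac{C_{N-1}(m_1)}{m_1}.
\end{align*}

The initial values also agree: $L_0(w)=0=R_0(w)$ for $w\neq1$, and
\[
L_N(1)=\sum_{a\geq0}\zeta_N(y^a)\,t^a=\prod_{j=1}^N\Bigl(1+\frac tj\Bigr)=R_N(1).
\]
Every other value $F_N(w)$ is expressed by \eqref{Fy} or \eqref{Fx} through values with smaller $N+|w|$.
Thus $L=R$ by induction.
\end{proof}

\begin{ex}
For $\kk=(2,1)$ and $N=3$, the identity \eqref{exact} reads
\[
\zeta_3(2,1)+\bigl(\zeta_3(1,2,1)+\zeta_3(2,1,1)\bigr)t
=\frac{1+t}{4}+\frac{2-t}{18}+\frac{1-t}{18},
\]
and both sides equal $\frac{5}{12}+\frac{5}{36}t$.
\end{ex}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
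Let $p$ be a prime and take $N=p-1$ in \eqref{exact}.
Only terms with $m_1<p$ occur, and all their coefficients are $p$-integral.
As $1+t/j\equiv1-t/(p-j)$ modulo $p$, we have
\[
C_{p-1}(m)\equiv\prod_{j=1}^{p-1}\Bigl(1-\frac tj\Bigr)\equiv1-t^{p-1}\pmod p
\]
for all $0\leq m\leq p-1$, by Fermat's little theorem.
Expanding
\begin{equation}\label{geom}
\frac{1}{m^{k-1}(m-t)}=\sum_{e\geq0}\frac{t^e}{m^{k+e}}
\end{equation}
on the right-hand side of \eqref{exact}, we therefore obtain
\[
\sum_{\ee'}\zeta_{p-1}\bigl((\kk^\vee+\ee')^\vee\bigr)\,t^{\wt(\ee')}
\equiv(1-t^{p-1})\sum_{\ee}\zeta_{p-1}(\kk+\ee)\,t^{\wt(\ee)}\pmod p,
\]
where $\ee$ and $\ee'$ run over $(\Z_{\geq0})^r$ and $(\Z_{\geq0})^s$.
The coefficients of $t^n$ give the required congruence for every prime $p>n+1$, and hence the equality in $\cA$.
\end{proof}


\section{Classical multiple zeta values}
As a further application of Proposition \ref{key}, we recover the classical counterpart of Theorem \ref{main}.
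It was stated by Horikawa, Murahara and Oyama, and together with the duality formula it amounts to Ohno's relation \cite{ohno}.
For an index $\kk=(k_1,\ldots,k_r)$, put
\[
\zeta^+(\kk):=\zeta(k_1+1,k_2,\ldots,k_r)=\sum_{N\geq1}\frac{\nabla\zeta_N(\kk)}{N}.
\]

\begin{cor}[{\cite[Theorem 2.5]{hmo}}]
With $\kk,r,s,n$ as in Theorem \ref{main},
\[
\sum_{\substack{\ee\in(\Z_{\geq0})^r\\ \wt(\ee)=n}}\zeta^+(\kk+\ee)
=\sum_{\substack{\ee'\in(\Z_{\geq0})^s\\ \wt(\ee')=n}}\zeta^+\bigl((\kk^\vee+\ee')^\vee\bigr).
\]
\end{cor}

\begin{proof}
The index $(\kk^\vee+\ee')^\vee$ has depth $r+\wt(\ee')$, and $\zeta_N$ vanishes in depth greater than $N$.
So both sums in \eqref{exact} are finite, and we may take $t$ to be a real number with $0<t<1$.
For $m\geq1$, the binomial series gives
\[
\sum_{N\geq1}\nabla C_N(m)\,z^N=C_m(m)\,z^m(1-z)^{-t}\qquad(0\leq z<1).
\]
In particular $\nabla C_N(m)\geq0$, and Euler's beta integral yields
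\[
\sum_{N\geq1}\frac{\nabla C_N(m)}{N}
=C_m(m)\int_0^1\frac{z^{m-1}}{(1-z)^{t}}\,dz
=\frac{C_m(m)\,(m-1)!}{(1-t)\cdots(m-t)}=\frac1m.
\]
Now apply $N^{-1}\nabla$ to \eqref{exact} and sum over $N\geq1$.
All terms are non-negative, so the order of summation is immaterial, and by \eqref{geom} we find
\[
\sum_{\ee'}\zeta^+\bigl((\kk^\vee+\ee')^\vee\bigr)\,t^{\wt(\ee')}
=\sum_{\ee}\zeta^+(\kk+\ee)\,t^{\wt(\ee)}.
\]
The right-hand side is at most $(1-t)^{-r}\zeta^+(\kk)$.
The two power series thus converge and agree for $0<t<1$, so their coefficients are equal.
\end{proof}


\end{document}
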